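\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\Os}{O^{*}}
\newcommand{\poly}{\mathsf{poly}}
\newcommand{\FF}{\mathbb{F}}

\begin{document}

\title{Secure Broadcast in Near-Diameter Time with Near-Optimal Connectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
An \emph{$f$-secure broadcast} delivers a message to all vertices of a network while revealing nothing to a computationally unbounded eavesdropper who listens on $f$ unknown edges. We study its round complexity in the CONGEST model on networks with $n$ vertices and diameter $D$.

We give a perfectly secure algorithm that takes $D\cdot\poly(f,\log n)$ rounds in every $(2f{+}1)$-edge-connected network. It follows that any $r$-round CONGEST algorithm can be executed securely in $(D+r)\cdot\poly(f,\log n)$ rounds. We also prove that no such broadcast exists for edge connectivity $2f-2$. At connectivity $f+1$, the least value at which the task is solvable, $\Omega(n/\log^2 n)$ rounds can be necessary even if $f$ and $D$ are both $O(\log n)$.

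Earlier algorithms need either $\Ot(D+\sqrt{fn})$ rounds [Hitron, Parter, and Yogev, DISC 2022] or a number of rounds that grows like $D^{\Theta(f)}$. Our algorithm selects pivots with the error-correcting codes that Bil\`o et al.~[WADS 2023] used for distance sensitivity oracles.
\end{abstract}

\section{Introduction}
\label{sec:intro}

The members of a network often need a common secret, such as a session key, although some of their links may be tapped. We consider this task in the CONGEST model. The network is an undirected graph $G=(V,E)$ with $n$ vertices and diameter $D$, and in every round each edge carries $O(\log n)$ bits. An \emph{eavesdropper} knows $G$ and the algorithm, and reads all traffic on a fixed set $F\subseteq E$ of at most $f$ edges. The vertices do not know $F$. An algorithm is \emph{$f$-secure} if, for every such $F$, the distribution of this traffic does not depend on the inputs. In a \emph{broadcast}, the only input is the message of a source $s$, and every vertex has to output it. This takes $\Omega(D)$ rounds, and it can be secure only if $G$ is $(f{+}1)$-edge-connected.

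For a single receiver, these two conditions tell the whole story. A scheme by Jain~\cite{Jain04} needs only connectivity $f+1$ and runs in $O(D)$ rounds, see~\cite{HPY22}. For broadcast, two approaches are known. The first one protects every edge by keys that are sent along short detours. For $f=1$, the cycle covers of Parter and Yogev~\cite{PY19a} provide detours of length $\Ot(D)$, and their distributed construction loses a factor $n^{o(1)}$~\cite{PY19b}. For larger $f$, the length grows like $D^{\Theta(f)}$~\cite{HP21}. The second approach, by Hitron, Parter, and Yogev~\cite{HPY22}, takes $\Ot(D+\sqrt{fn})$ rounds\footnote{The notation $\Ot(\cdot)$ hides factors polylogarithmic in $n$.} in networks of edge connectivity $\Theta(f)$. To our knowledge, these are the best published bounds for general graphs.

This leaves two questions. Can a secure broadcast be about as fast as an insecure one, with neither a $\sqrt n$ term nor an exponential dependence on $f$? And does a fast algorithm need more connectivity than a slow one? We answer both with yes. Connectivity $2f+1$ suffices for $D\cdot\poly(f,\log n)$ rounds, which is optimal up to polylogarithmic factors if $f$ is polylogarithmic. Connectivity $2f-2$ does not suffice, even if all vertices know the topology.

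\medskip\noindent
\textbf{Our techniques.}
A replacement path covering, introduced by Weimann and Yuster~\cite{WY13}, is a family of subgraphs in which every small set of failed edges is avoided by some useful member. Bil\`o, Choudhary, Cohen, Friedrich, Krogmann, and Schirneck~\cite{BCCFKS23} compress such coverings to build compact distance oracles. They replace each member by a sparse proxy and observe that only the proxy has to avoid the failures. They bridge long paths with a small graph on pivots, and they identify members through the Reed--Solomon codes of Karthik and Parter~\cite{KP21}. Our construction resembles theirs, with the tapped edges in the role of the failures, and we borrow the codes to select pivots. Our proxies are trees, and each pivot stands for a whole piece of a breadth-first search tree. The new ingredient is a procedure that rewires a deep tree through few such pivots, after which the network can compute sums along it in near-diameter time. The lower bound is a separate entropy argument.

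\medskip\noindent
\textbf{Other related work.}
Wiretap networks go back to Cai and Yeung~\cite{CY02}. Spreading a key along a spanning tree by public differences is due to work on secret key agreement, see Nitinawarat et al.~\cite{NYBNR10}, where rounds are not counted. Hitron, Parter, and Yogev~\cite{HPY23} gave secure algorithms for optimization problems, and we reuse their reduction from general algorithms to the broadcast of a random seed. Fischer and Parter~\cite{FP23} studied adversaries that move between rounds. Parter~\cite{Par19} used coverings in the CONGEST model to find small cuts.

Our rewiring combines the tree contraction of Miller and Reif~\cite{MR85} with a partition at congested edges similar to that of Ghaffari and Haeupler~\cite{GH21}. We pack the trees with multiplicative weights~\cite{PST95}. The entropy argument is in the spirit of dependence balance bounds~\cite{HW89}.

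\medskip\noindent
\textbf{Outline.}
Section~\ref{sec:overview} explains the approach and states the theorems. Section~\ref{sec:prelims} fixes the model. We present the algorithm in Section~\ref{sec:large} and the lower bound in Section~\ref{sec:small}. The proofs of four lemmas are in Appendix~\ref{app:proofs}.

\section{Overview}
\label{sec:overview}

Suppose we have connected spanning subgraphs $H_1,\dots,H_J$ such that every set of $f$ edges is disjoint from one of them. We can then flood an independent random key through each $H_j$, and the source can publish its message plus the sum of all keys. The eavesdropper misses one key and learns nothing. Tree packings provide such a family when the connectivity exceeds $2f$.

The drawback is the depth of the trees. Highly connected graphs of small diameter need not have a packing of shallow trees~\cite{CPT20}. However, the key itself does not have to travel. Let every vertex draw a random value and reveal it only to its children, and let the key be the value of the root. The differences between parents and children say nothing about the key. A vertex recovers the key from its own value and the sum of the differences on its path to the root. These sums may be computed using \emph{all} edges of $G$, including tapped ones.

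For a prescribed tree, this still runs into the $\sqrt n$ barrier for computing on subgraphs~\cite{DHK12}. What helps is that the tree is not prescribed. We cut a breadth-first search tree of $G$ into \emph{blocks}, within which communication is cheap. A path that visits few blocks has a shortcut through them. A path that visits many blocks is likely to meet a sparse sample of the blocks. There we cut it and attach it to a \emph{pivot} that represents the block. The edges of the sampled blocks now carry secret values too, so $F$ has to avoid them as well. The sample is sparse enough that this hardly affects the packing.

In the statements below, a \emph{word} is what one edge carries in one direction in one round.

\begin{theorem}
\label{thm:upper}
Let $f\ge1$ and let $G$ be a $(2f{+}1)$-edge-connected network with $n$ vertices and diameter $D$. There is an $f$-secure algorithm that broadcasts a message of $\ell$ words in $(D+\ell)\cdot\poly(f,\log n)$ rounds. It needs no knowledge of the topology, never errs, and its round bound holds in the worst case.
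\end{theorem}

\begin{corollary}
\label{cor:compiler}
In such a network, every CONGEST algorithm with a known round bound $r$ has an $f$-secure simulation that takes $(D+r)\cdot\poly(f,\log n)$ rounds.
\end{corollary}

We have not optimized the polynomial, so the algorithm of~\cite{HPY22} remains faster when $f$ or $D$ is large.

The factor $2$ in the connectivity comes from tree packing, but it is inherent in the problem. Consider a ring of cliques. A cut crosses the ring twice, whereas the eavesdropper can spend all her taps in one place. We show that every place at which she can see all passing traffic forces the source to send an additional message length. A few chords make the diameter small without changing this.

\begin{theorem}
\label{thm:lower}
Let $f,\lambda\ge1$, $h\ge0$, and $B\ge3$ be integers with $\lceil\lambda/2\rceil+h\le f$. There is a simple $\lambda$-edge-connected graph with $(\lambda+1)B^{h+1}$ vertices and diameter at most $4(h+1)B$ on which every $f$-secure broadcast of $\ell$ words takes at least $\ell\,(B^{h+1}-2)/(2f)$ rounds. This holds even if all vertices know the graph.
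\end{theorem}

\begin{corollary}
\label{cor:lower}
The $f$-secure broadcast of one word requires, in the worst case,
\begin{enumerate}
\item $\Omega(D^2)$ rounds at edge connectivity $2f-2$, for every fixed $f\ge3$;
\item $\Omega(D^{\lceil f/2\rceil})$ rounds at edge connectivity $f+1$, for every fixed $f$;
\item $\Omega(n/\log^2n)$ rounds at edge connectivity $f+1$, for some $f=\Theta(\log n)$ and $D=O(\log n)$.
\end{enumerate}
In the first two cases, the number of rounds is also $\Omega(n)$ on the same graphs.
\end{corollary}

Thus a bound of $D\cdot\poly(f,\log n)$ is attainable from connectivity $2f+1$ upward and unattainable from $2f-2$ downward. We leave the values $2f-1$ and $2f$ open.

\section{Preliminaries}
\label{sec:prelims}

\textbf{Model.}
Vertices have distinct identifiers of $d=O(\log n)$ bits and independent private randomness. They know $f$, $d$, and the length of the message. In each round, every edge carries one word of $\beta=\Theta(\log n)$ bits in each direction, where silence is encoded as a word. We assume $\beta\ge2d$, which affects only constant factors, and identify words with the elements of a field $\FF$.

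We write $\Os(\cdot)$ to hide factors polynomial in $f$ and $\log n$. In $O(D)$ rounds, the network computes $n$ and a breadth-first search tree $T$, whose depth is between $D/2$ and $D$. Along $T$, it can add up and distribute $\Os(1)$ numbers of $\Os(1)$ bits in $\Os(D)$ rounds.

\medskip\noindent
\textbf{Overlays and proxies.}
An \emph{overlay} consists of \emph{nodes} and \emph{links}. Each node is hosted by a vertex, and every vertex is a node hosted by itself. A link joins two nodes and has a \emph{route}, a walk of at most $2D$ edges between their hosts that is known to the vertices on it. Our overlays have $\poly(n)$ nodes, and every edge of $G$ occurs $\Os(1)$ times on routes. We give each occurrence its own time slot and pipeline along the routes. Hence one \emph{step}, in which every link carries $\Os(\ell)$ words, takes $\Os(D+\ell)$ rounds.

The \emph{support} of a rooted forest in an overlay is the set of edges of $G$ on the routes of its forest edges. The forest is \emph{prepared} if, with the help of additional links called \emph{shortcuts}, the following operations on values held by the nodes take $\Os(1)$ steps.
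\begin{itemize}
\item \emph{Path sums.} Every node learns the sum of the values on its path to the root.
\item \emph{Subtree sums.} Every node learns the sum, or the minimum, of the values in its subtree.
\end{itemize}
Both operations are deterministic. Shortcuts do not count toward the support. A \emph{proxy} is a prepared tree that contains all vertices of $G$ among its nodes.

\medskip\noindent
\textbf{Error-correcting codes.}
Let $q$ be a power of $2$. We read the bits of an identifier $a$ as the coefficients of a polynomial $C_a$ of degree less than $d$ over $\FF_q$. Its values form the Reed--Solomon codeword of $a$. Distinct identifiers have codewords that agree in fewer than $d$ of the $q$ positions.

\section{Large Edge Connectivity}
\label{sec:large}

We construct proxies one after another, each avoiding the edges that earlier ones used often. Until Section~\ref{sec:prep}, fix positive rational edge weights of $\Os(1)$ bits, known to the endpoints, and let $W$ be their sum. Let $p=\Os(1)$ be a power of $2$, to be chosen later, and put
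\[
b=32p,\qquad c=216b.
\]

\subsection{Deterministic Pivot Selection}

A \emph{block partition} divides $V$ into vertex-disjoint subtrees of $T$, the \emph{blocks}. A block is named after its top vertex, all its vertices know this name, and its weight is that of its tree edges. We need a light set of blocks that meets most paths that visit many blocks.

\begin{lemma}
\label{lem:select}
Given a block partition, suppose that each of at most $N$ nodes holds a list of $b$ distinct blocks. In $\Os(D)$ rounds, one can deterministically select blocks of total weight at most $2W/p$ such that at most $N/4$ of the lists contain no selected block.
\end{lemma}

\subsection{Rewiring a Forest}
\label{sec:rewire}

The next lemma is the core of the algorithm. A rooted forest is \emph{ranked} if its nodes hold distinct integers of $\Os(1)$ bits, their \emph{ranks}, that decrease from child to parent.

\begin{lemma}
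\label{lem:rewire}
Let $A$ be a ranked forest in the overlay with fewer than $2^\Lambda$ nodes, where $\Lambda=O(\log n)$. In $\Os(D)$ rounds, one can deterministically compute a prepared forest $A'$ with the following properties.
\begin{enumerate}
\item The nodes of $A'$ are those of $A$ and at most $n\Lambda$ new ones. The two forests have the same roots.
\item The edges in the support of $A'$ that are not in the support of $A$ have total weight at most $2\Lambda W/p$.
\item Every edge of $G$ occurs at most $2c\Lambda$ times on the routes of new links.
\end{enumerate}
\end{lemma}

Note that a node may end up in a different tree. This freedom is what lets us avoid the $\sqrt n$ term.

We now describe the procedure. Every non-root node has a \emph{current link} to a proper ancestor, initially its parent edge. At the start, all non-root nodes are \emph{active}. The current link of an active node always leads to an active node or to a root. The active nodes and the current links among them form the \emph{active forest}. Once a node is inactive, neither its parent nor its current link changes. While active nodes remain, we run phases $g=1,2,\dots$ of four stages each. Let $N$ be the number of active nodes at the start of a phase.

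\medskip\noindent
\textbf{Stage 1: Blocks.}
Process $T$ from the leaves upward. A vertex adds the number of active nodes it hosts to the numbers received from its children. If the total is at least $c$, or the vertex is the root of $T$, it becomes the top of a block and passes on $0$. Otherwise it passes on the total and joins the block of its parent.

There are at most $N/c+1$ blocks. Every active node sets up a path from its host to the top of its block. Each edge lies on fewer than $c$ of these paths.

\medskip\noindent
\textbf{Stage 2: Pivots.}
Every active node $x$ inspects the first $2c$ nodes on its upward path in the active forest, starting with $x$, or the whole path if it is shorter. If their hosts lie in at least $b$ blocks, $x$ lists the first $b$ distinct ones. Select blocks by Lemma~\ref{lem:select}. We call $x$ \emph{missed} if it has a list and no block on it is selected.

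For each selected block that hosts an active node, let $y$ be such a node of minimum rank. Create an active node $z$, the \emph{pivot}, at the top of the block. Its parent is $y$ and its rank is that of $y$ plus $2^{-g}$. Every other active node hosted in the block discards its parent edge and its shortcuts to ancestors, and takes $z$ as its parent. The new parent edges become current links and are routed inside the block.

\medskip\noindent
\textbf{Stage 3: Leaves.}
Repeat $c$ times: make all leaves of the active forest inactive.

\medskip\noindent
\textbf{Stage 4: Shortcuts.}
An active node is \emph{special} if it does not have exactly one child in the active forest, or if it is one of the nodes $y,z$ of Stage~2. The other active nodes form disjoint maximal paths, called \emph{runs}. In each run, choose a maximal set of nodes at pairwise distance at least $c$. Removing them leaves \emph{segments} of fewer than $2c$ nodes.

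Traverse each segment from its lowest node. At a node $x$, let $x'$ be the highest node of the segment that is hosted in the same block. If $x'\ne x$, create a shortcut from $x$ to $x'$, routed via the top of the block. It becomes the current link of $x$, and the nodes strictly between $x$ and $x'$ become inactive. Continue with the node above $x'$. We say that the shortcut is \emph{composed of} the fewer than $2c$ current links that it bypasses.

\medskip
Appendix~\ref{app:proofs} shows that each phase halves the number of active nodes and that the final forest is prepared.

\subsection{Preprocessing}
\label{sec:prep}

We obtain a light proxy by running a minimum spanning tree algorithm and rewiring after every batch of merges. Rewiring moves nodes between trees, but it preserves the number of trees, and the weight bound depends only on that number.

\begin{lemma}
\label{lem:proxy}
Let $G$ be $(2f{+}1)$-edge-connected, and let the weights come from a commonly known list of $\Os(1)$ values. In $\Os(D)$ rounds, one can deterministically compute a proxy whose support has weight at most $W/(f+\frac14)$.
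\end{lemma}

This yields the compressed covering. It has only $\Os(1)$ members, although it handles all sets of $f$ edges.

\begin{lemma}
\label{lem:cover}
Let $G$ be $(2f{+}1)$-edge-connected and $J=\lceil180f^3\ln n\rceil$. In $\Os(D)$ rounds, one can deterministically compute proxies $A_1,\dots,A_J$ such that every set of at most $f$ edges is disjoint from the support of some $A_j$.
\end{lemma}

\begin{proof}
Let $\eta=1/(8f)$. The \emph{load} of an edge is the number of supports so far that contain it. We compute each proxy in a fresh overlay by Lemma~\ref{lem:proxy}, giving weight $(1+\eta)^i$ to the edges of load $i$. These weights take at most $J$ values and have $\Os(1)$ bits.

The total weight starts below $n^2$ and grows by a factor of at most $1+\eta/(f+\frac14)$ per proxy. So the final load $i$ of any edge satisfies
\[
i\ln(1+\eta)<2\ln n+\frac{\eta J}{f+1/4}.
\]
With $\ln(1+\eta)\ge\eta/(1+\eta)$, we get
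\[
f i<2f(8f+1)\ln n+\frac{f+1/8}{f+1/4}\,J
=2f(8f+1)\ln n+J-\frac{J}{8f+2}\le J.
\]
Hence $f$ edges together meet fewer than $J$ supports. \qed
\end{proof}

\subsection{Broadcast Algorithm}

Let $M\in\FF^\ell$ be the message. We run Lemma~\ref{lem:cover} and then do the following for each proxy $A_j$.
\begin{enumerate}
\item Every node $x$ draws an independent uniform value $r_x\in\FF^\ell$ and sends it to its children along the edges of $A_j$. The value of the root is the key $K_j$.
\item Every non-root node $x$ with parent $y$ computes $\delta_x=r_y-r_x$. The root sets its own difference to $0$.
\item We compute the path sums of the differences. Node $x$ obtains $K_j-r_x$ and thus $K_j$.
\end{enumerate}
Finally, the source sends $M+\sum_jK_j$ to all vertices along $T$. Every vertex knows all keys and recovers $M$. This takes $\Os(D+\ell)$ rounds.

For security, fix $F$ with $|F|\le f$. The preprocessing depends only on the network. Choose $j$ such that the support of $A_j$ avoids $F$. Then no value $r_x$ of this proxy crosses $F$. The traffic on $F$ is therefore a function of three things: the differences $(\delta_x)_x$ of the non-root nodes of $A_j$, the random values of the other proxies, and $M+\sum_iK_i$.

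The map from $(r_x)_x$ to $(K_j,(\delta_x)_x)$ is a bijection. So $K_j$ is uniform and independent of the first two items. Conditioned on them, the third is uniform whatever $M$ is. This proves Theorem~\ref{thm:upper}.

For Corollary~\ref{cor:compiler}, a leader draws independent uniform polynomials $g_1,\dots,g_r$ of degree less than $2f$ over $\FF$. It securely broadcasts their $2fr$ coefficients. The network then runs the given algorithm, but adds $g_i(uv)$ to the word sent from $u$ to $v$ in round $i$. Here, $uv\in\FF$ is the concatenation of the two identifiers. The eavesdropper's view of the broadcast is independent of the polynomials. Afterwards, she sees at most $2f$ words per round. They are masked by evaluations at distinct points, which are independent and uniform.

\section{Small Edge Connectivity}
\label{sec:small}

We now prove Theorem~\ref{thm:lower}. The argument applies to arbitrary algorithms, including those that use non-linear coding.

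\subsection{The Network}

Let $L=B^{h+1}$. Take cliques $Q_0,\dots,Q_{L-1}$ on $\lambda+1$ vertices each, with indices modulo $L$ and the source in $Q_0$. Join consecutive cliques by a matching of $\lceil\lambda/2\rceil$ edges. For every $1\le a\le h$ and every multiple $j$ of $B^a$ with $0\le j<L$, add one \emph{chord} between $Q_j$ and $Q_{j+B^a}$. The graph is simple since $B\ge3$.

A cut either splits a clique or contains two of the matchings. In both cases it has at least $\lambda$ edges. From any clique, we reach $Q_0$ over at most $(h+1)(B-1)$ edges between cliques, by clearing the base-$B$ digits of its index from the lowest to the highest. Counting the edges inside the cliques, the diameter is at most $4(h+1)B$.

For $1\le i\le L$, \emph{gap} $i$ is the place between $Q_{i-1}$ and $Q_i$. The chord from $Q_j$ to $Q_{j+B^a}$ \emph{spans} the gaps $j+1,\dots,j+B^a$. Let $F_i$ consist of the matching at gap $i$ and the $h$ chords that span it. We have $|F_i|\le f$, so the eavesdropper may tap all of $F_i$.

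\subsection{Counting the Information}

Consider an $f$-secure broadcast with $r$ rounds, and let the message $M$ be uniform on $\ell\beta$ bits. We turn the algorithm into a protocol among $L$ parties on a ring. Party $i$ simulates $Q_i$. Its private input $R_i$ is the randomness of that clique, together with $M$ if $i=0$. The inputs are independent.

The words that travel between cliques in a round are sent one at a time in a fixed order. A word on a chord is handed from party to party across the gaps that the chord spans. Let $X_i$ be the sequence of words that cross gap $i$. This is exactly the traffic on $F_i$, so security gives
\begin{equation}
\label{eq:secure}
H(M\mid X_i)=\ell\beta,
\end{equation}
where $H$ denotes Shannon entropy.

Every word is a function of its sender's input and of the earlier words on the sender's two gaps. Therefore, at any time, the event that the transcripts have given values is an intersection of one condition on each $R_i$, and that condition involves only the two transcripts of party $i$. This is the usual \emph{rectangle property}: given all transcripts so far, the inputs are independent, and the distribution of $R_i$ depends only on the two transcripts of party $i$.

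For $1\le i\le L-1$, it follows that $R_i$ is independent of $M$ given $X_i$ and $X_{i+1}$. Since party $i$ computes $M$ from $R_i$, $X_i$, and $X_{i+1}$, we get
\begin{equation}
\label{eq:correct}
H(M\mid X_i,X_{i+1})=0.
\end{equation}

So the transcripts on the two sides of a gap are correlated even when the transcript of the gap itself is known. On a path this could not happen. The next lemma says that all such correlation has to be paid for by words of party $0$, which closes the ring.

\begin{lemma}
\label{lem:balance}
$\displaystyle\sum_{i=2}^{L-1}I(X_{i-1};X_{i+1}\mid X_i)\le2f\beta r.$
\end{lemma}

By the chain rule for the mutual information $I$,
\begin{align*}
I(X_{i-1};X_{i+1}\mid X_i)&\ge I(X_{i-1};M\mid X_i)-H(M\mid X_i,X_{i+1})\\
&=H(M\mid X_i)-H(M\mid X_{i-1},X_i)-H(M\mid X_i,X_{i+1}).
\end{align*}
By (\ref{eq:secure}) and (\ref{eq:correct}), the right-hand side equals $\ell\beta$ for $2\le i\le L-1$. Lemma~\ref{lem:balance} now gives $r\ge\ell(L-2)/(2f)$, which is Theorem~\ref{thm:lower}.\footnote{The bound does not rely on perfect security. Suppose that $\ell\beta\ge10$, every vertex errs with probability at most $1/10$, and $I(M;X_i)\le\ell\beta/10$. By Fano's inequality, the entropies in (\ref{eq:correct}) are at most $\ell\beta/5$, and we lose only a factor $2$.}

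For the first part of Corollary~\ref{cor:lower}, take $\lambda=2f-2$ and $h=1$, and let $B$ grow. For the second, take $\lambda=f+1$ and $h=\lceil f/2\rceil-1$. For the third, use the latter choice with $B=3$ and let $f$ grow, so that $n=(f+2)\,3^{\lceil f/2\rceil}$.

\appendix

\section{Omitted Proofs}
\label{app:proofs}

\subsection{Proofs Omitted from Section~\ref{sec:large}}

\begin{proof}[of Lemma~\ref{lem:select}]
Let $q$ be the least power of $2$ with $q\ge16b^2d$, and fix a set $S\subseteq\FF_q$ of size $q/p$. A \emph{seed} $(j,u,v)\in\FF_q^3$ selects the block named $a$ if $u\,C_a(j)+v\in S$.

A uniform seed selects each block with probability $1/p$. By Markov's inequality, the selected weight exceeds $2W/p$ with probability less than $1/2$.

Now fix a list. The probability that two of its $b$ codewords agree in position $j$ is at most $b^2d/(2q)\le1/32$. For every other $j$, the blocks of the list are selected pairwise independently over the choice of $u$ and $v$. The number of selected ones then has mean $b/p=32$ and variance at most $32$. By Chebyshev's inequality, it is zero with probability at most $1/32$. The expected number of lists without a selected block is thus at most $N/16$, and this number exceeds $N/4$ with probability less than $1/4$.

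Hence some seed meets both requirements. There are $q^3=\Os(1)$ seeds. We add up both quantities for all of them along $T$ and announce the first good seed. \qed
\end{proof}

\begin{proof}[of Lemma~\ref{lem:rewire}]
\emph{The structure remains a forest.}
Before phase $g$, the ranks are distinct multiples of $2^{1-g}$. The rank of a pivot $z$ is therefore new, larger than that of its parent $y$, and smaller than that of each of its children. So the ranks stay distinct and keep decreasing toward the roots. Roots are never active, so they never get a parent.

All nodes strictly between the ends of a shortcut are inactive, and their parents are final. A shortcut thus continues to lead to an ancestor, and the links it is composed of continue to exist, unless its lower end gets a new parent. In that case it is discarded. Stage~3 removes only leaves, and every node bypassed in Stage~4 has just one active child. So current links of active nodes indeed lead to active nodes or roots.

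\smallskip
\emph{Each phase halves the number of active nodes.}
If $N<c$, there is only one block. At most $c$ nodes are active after Stage~2, and Stage~3 removes them all.

Let $N\ge c$. There are at most $2N/c$ pivots, so at most $2N$ nodes are active after Stage~2. Removing all leaves of a forest does not increase the number of leaves. After $c$ repetitions, at most $2N/c$ leaves remain, and hence at most $2N/c$ nodes with several children. Together with the nodes $y$ and $z$, this gives at most $8N/c$ special nodes.

Each run has its own special node directly below it, so there are at most $8N/c$ runs. A run of $k$ nodes contains at most $k/c+1$ chosen nodes, for a total of at most $10N/c$. So at most $18N/c$ nodes are special or chosen. Each segment has one of them directly below it, so there are at most $18N/c$ segments.

An active node in a selected block is special or has a pivot of this phase as its parent. Therefore, only the highest node of a segment can be hosted in a selected block. In particular, every segment was already a path of the active forest when the lists were made. Suppose that the part of a segment from a node $x$ upward visits more than $b$ blocks. The first $b$ of them form the list of $x$, and all of them are visited before the highest node. None of them is selected, so $x$ is missed.

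It follows that the part of a segment from its lowest non-missed node upward visits at most $b$ blocks. Stage~4 keeps at most two nodes of a segment per block. The number of nodes that stay active is thus at most
\[
\frac N4+\frac{18N}{c}(2b+1)\le\frac N4+\frac{54bN}{c}=\frac N2 .
\]

\smallskip
\emph{Costs.}
There are at most $\Lambda$ phases. Each creates at most one pivot per block, hence at most $n$. New forest edges are routed inside selected blocks, which weigh at most $2W/p$ per phase. Each path from Stage~1 is used by at most one new forest edge and one shortcut. This proves the three listed properties.

The chosen nodes of Stage~4 form a maximal independent set in a graph of degree less than $2c$. Such a set can be found deterministically in $O(c^2+\log^*n)$ rounds on that graph, by computing Linial's $O(c^2)$-coloring~\cite{Lin92} and going through the colors. Each of these rounds takes $O(c)$ steps in the overlay. The rest of a phase consists of Lemma~\ref{lem:select}, $O(c)$ steps, and pipelined communication inside the blocks. A phase therefore takes $\Os(D)$ rounds.

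\smallskip
\emph{The final forest is prepared.}
Consider a node that becomes inactive in some phase. At most $3c$ current links lead from it to a root or to a node that stays active after that phase: up to $c$ for Stage~3 and up to $2c$ for Stage~4. So the final current links form a forest of depth at most $3c\Lambda$.

For path sums, label each link with the sum of the values on the path of $A'$ from its lower end up to, but excluding, its upper end. The label of a forest edge is the value of the child. We label the shortcuts in the order of the phases, by adding the labels of the links they are composed of. Shortcuts of the same phase are composed of disjoint sets of links, so this takes $2c$ steps per phase. We then start with the values of the roots and accumulate the labels downward along the final current links.

For subtree sums, we reverse this process. Each value is sent to its root along the final current links, and every link records the sum of the values that pass through it. In decreasing order of the phases, each shortcut then adds its record to those of the links it is composed of. In the end, the parent edge of every node has recorded exactly the values in its subtree. No subtraction is used, so the same works for minima. \qed
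\end{proof}

\begin{proof}[of Lemma~\ref{lem:proxy}]
Let $\theta_1<\dots<\theta_k$ be the possible weights, and let $\theta_0=0$. We maintain a prepared forest whose roots are vertices of $G$, starting with the isolated vertices. There are epochs $i=1,\dots,k$. In epoch $i$, a tree is \emph{open} if an edge of $G$ of weight at most $\theta_i$ joins one of its vertices to a vertex of another tree. While open trees exist, we do the following.
\begin{enumerate}
\item Every open tree picks such an edge, which leads to its \emph{target} tree. Trees are named after their roots. Using $T$, find a bit position and a bit value such that, for at least a $1/(2d)$ fraction of the open trees, the name has this value at this position and the name of the target does not. Such a choice exists by averaging. Call these trees \emph{tails}. No target of a tail is a tail.
\item Re-root each tail at the endpoint $u$ of its edge, and attach it to its target by this edge. To re-root, mark the path from $u$ to the old root using subtree sums, and reverse it.
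\item Order the nodes of the trees that were open as follows. Nodes outside the tails come first, sorted by depth. Nodes of tails follow, sorted by their distance from $u$ in the tree. Ties are broken by host and a local number. Each node computes an integer rank consistent with this order, since its distance from $u$ is determined by its depth, the depth of $u$, and the number of marked nodes on its path to the old root.
\item Discard the shortcuts of these trees and apply Lemma~\ref{lem:rewire} to their union.
\end{enumerate}
Trees that are not open are left untouched, and they do not become open during the epoch. Rewiring preserves the roots. So each iteration reduces the number of open trees by a factor of at least $1-1/(2d)$, and there are $O(k\log^2n)$ iterations in total.

This number does not depend on $p$. By Lemma~\ref{lem:rewire}, the overlay has $\Os(n)$ nodes throughout, which is polynomial because $f<n$. We can hence use the same $\Lambda=O(\log n)$ in all calls. Choose $p=\Theta(f^2k\log^3n)$ so large that all calls together add weight at most $W/(8f^2)$ to the support. Every edge then occurs $\Os(1)$ times on routes, and the running time is $\Os(D)$. After epoch $k$, a single tree remains. It is a proxy.

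It remains to bound the weight of the edges used to attach tails. Let $P_i$ be the number of trees after epoch $i$, with $P_0=n$, and let $m_i$ be the number of edges heavier than $\theta_i$. The trees partition $V$ into $P_i$ non-empty sets, and all edges between these sets are heavier than $\theta_i$. If $P_i\ge2$, at least $2f+1$ edges leave each set. In any case, $P_i-1\le2m_i/(2f+1)$. Epoch $i+1$ attaches $P_i-P_{i+1}$ tails, so the attaching edges weigh at most
\begin{align*}
\sum_{i=0}^{k-1}\theta_{i+1}(P_i-P_{i+1})
&=\sum_{i=0}^{k-1}(\theta_{i+1}-\theta_i)(P_i-1)\\
&\le\frac{2}{2f+1}\sum_{i=0}^{k-1}(\theta_{i+1}-\theta_i)\,m_i=\frac{W}{f+1/2}.
\end{align*}
The lemma follows from $\frac1{f+1/2}+\frac1{8f^2}\le\frac1{f+1/4}$. \qed
\end{proof}

\subsection{Proofs Omitted from Section~\ref{sec:small}}

\begin{proof}[of Lemma~\ref{lem:balance}]
In this proof, $X_i$ denotes the words that have crossed gap $i$ up to the current moment, and $X=(X_1,\dots,X_L)$. Define the potential
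\[
\Phi=\sum_{i=1}^{L-1}H(X_i,X_{i+1})-\sum_{i=2}^{L-1}H(X_i)-H(X).
\]
It starts at $0$. Let $Y$ be the next word. If its sender is a party $j\ne0$, the rectangle property gives
\begin{equation}
\label{eq:sender}
H(Y\mid X)=H(Y\mid X_j,X_{j+1}).
\end{equation}

Suppose that $Y$ crosses a gap $i$ with $2\le i\le L-1$. The potential changes by
\[
H(Y\mid X_{i-1},X_i)+H(Y\mid X_i,X_{i+1})-H(Y\mid X_i)-H(Y\mid X).
\]
The sender is party $i-1$ or party $i$. By (\ref{eq:sender}), one of the first two terms cancels the last one. The other is at most $H(Y\mid X_i)$. So $\Phi$ does not increase.

Suppose that $Y$ crosses gap $1$. The change is $H(Y\mid X_1,X_2)-H(Y\mid X)$. It is $0$ if party $1$ is the sender, and at most $\beta$ if party $0$ is. Gap $L$ is symmetric. Party $0$ sends at most $f$ words across each of its two gaps per round, so $\Phi\le2f\beta r$ at the end.

Finally, the chain rule gives
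\begin{align*}
\Phi&=\sum_{i=2}^{L-1}\bigl(H(X_{i+1}\mid X_i)-H(X_{i+1}\mid X_1,\dots,X_i)\bigr)\\
&\ge\sum_{i=2}^{L-1}\bigl(H(X_{i+1}\mid X_i)-H(X_{i+1}\mid X_{i-1},X_i)\bigr)
=\sum_{i=2}^{L-1}I(X_{i-1};X_{i+1}\mid X_i),
\end{align*}
as claimed. \qed
\end{proof}

\end{document}
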